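# On Spare Hats and Signed Colorings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a puzzle in which $n$ players standing in a line wear $n$ of $n+k$ distinct hats, and must all name their own hats. A counting argument bounds the winning probability by $1/(k+1)$. Pratt, Wagon, Wiener and Zieliński gave strategies that win with probability of order $1/(k\log k)$ for every $n$. We close this logarithmic gap: there is an absolute constant $c>0$ such that the team can win with probability at least $c/k$, for all $n$ and $k$. The strategies come from a recursive construction of objects that we call *signed colorings*. We also show that for $k\ge2$ the counting bound can be attained only if $n+k\le k^3$. Thus, for each $k\ge 2$, only finitely many team sizes admit a perfect strategy.

## 1 Introduction

A team of $n$ players stands in a line. There are $n+k$ hats, all of different colors, and the team knows the list of colors. The players receive $n$ of the hats uniformly at random, and the $k$ *spare* hats are hidden. Player $i$ sees the hats of players $i+1,\dots,n$. In the order $1,2,\dots,n$, each player calls out a color, and everyone hears it. The team, which may agree on a strategy beforehand, wins if every player calls his own color. Let $P(n,k)$ be the best possible winning probability.

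The first player has $k+1$ equally likely candidates, so

$$P(n,k)\le \frac1{k+1}. \tag{1}$$

A strategy attaining (1) is called *perfect*. When $k=1$, a configuration followed by its spare hat is a permutation. If all players assume that this permutation is even, they win half of the time, and this strategy is perfect for every $n$.

The puzzle is a companion to the hats game of Lenstra and Seroussi [1]. In the winning sets of their game, each word has *some* coordinate that is determined by the others. Here *every* coordinate must be determined by the others. For more than two colors, they show that their counting bound is not attained when $n>1$, and they point out a logarithmic gap between that bound and the best known strategies. The same two issues arise for spare hats. Pratt, Wagon, Wiener and Zieliński [2] found that perfect strategies do not always exist when $k=2$, and proved that $P(n,k)=\Omega(1/(k\log k))$ uniformly in $n$.

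Our main result is that (1) has the right order of magnitude:

$$P(n,k)\ge \frac ck\qquad\text{for all } n,k\ge1, \tag{2}$$

where $c>0$ is an absolute constant. The constant we obtain is very small, and we do not determine the best one. Our results concern spare hats only, and do not improve the bounds for the game of [1].

In Section 2 we identify strategies with error-detecting codes, and prove that perfect strategies with $k\ge2$ require $n+k\le k^3$. In Section 3 we introduce signed colorings, construct them, and prove (2). Section 4 discusses two variations and an open problem. Logarithms are to base 2.

## 2 Perfect Strategies

A *configuration* is a word $(x_1,\dots,x_n)$ of distinct hats. A *detecting code* is a set of configurations no two of which differ in exactly one coordinate. In other words, it is an independent set in the arrangement graph. The following correspondence is from [2].

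**Proposition 1** *$P(n,k)$ is the largest relative size of a detecting code.*

**Proof.** We may assume that the strategy is deterministic. If two winning configurations differed only in coordinate $i$, player $i$ would see and hear the same things in both, and would be wrong in one. Conversely, given a detecting code $W$, let each player assume that the earlier calls are correct, and name the unique hat, if there is one, that completes a word of $W$. The team then wins on all of $W$. □

**Proposition 2** *If $k\ge2$ and $P(n,k)=1/(k+1)$, then $n+k\le k^3$.*

**Proof.** Put $N=n+k$, $E=\{n+1,\dots,N\}$ and $\rho=1/(k+1)$. Let $W$ be a detecting code of relative size $\rho$. Number the hats $1,\dots,N$, and define

$$f(\pi)=\mathbf 1_W(\pi(1),\dots,\pi(n))-\rho,\qquad \pi\in S_N.$$

Let $S_N$ act on functions by $(\sigma f)(\pi)=f(\pi\sigma)$. Since (1) is attained, any assignment of hats to all players but one has exactly one completion in $W$. Hence

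$$f+\sum_{e\in E}(i\;e)f=0\qquad\text{for all } i\notin E. \tag{3}$$

For a set $J$ of $k+1$ positions, let $P_J$ be the sum of all permutations of $J$. We show by induction on $|E\setminus J|$ that $P_Jf=0$. Choose $i\in J\setminus E$ and apply $P_J$ to (3), obtaining

$$(1+|E\cap J|)\,P_Jf+\sum_{e\in E\setminus J}(i\;e)\,P_{(J\setminus\{i\})\cup\{e\}}f=0.$$

The sum is empty or vanishes by induction, so $P_Jf=0$.

The functions annihilated by every $P_J$ form an $S_N$-module. By Young's rule [3], a Specht module whose diagram has more than $k$ columns contains a nonzero vector fixed by all permutations of $J$. Therefore all irreducible summands of our module have at most $k$ columns. A Specht module is spanned by polytabloids, each of which is antisymmetric in the entries of every column of its tableau. So $f$ is a sum of functions, each antisymmetric on the parts of some partition of $\{1,\dots,N\}$ into at most $k$ parts.

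Suppose that $N>k^3$, and take any three such functions. Some two positions lie in a common part of each of the three partitions. Their transposition negates all three functions, so the product of the three has mean zero. It follows that $f^3$ has mean zero. But this mean is $\rho(1-\rho)(1-2\rho)$, which is positive when $k\ge 2$. □

For $k=2$, this excludes perfect strategies for all $n\ge7$.

## 3 Winning with Probability $c/k$

### 3.1 Signed colorings

In this section, *sets* are finite subsets of $[0,1)$, unless stated otherwise. A family of sets is *hereditary* if it is closed under taking subsets. We write $A-u$ for $A\setminus\{u\}$, and $r(u,A)\in\mathbb F_2$ for the parity of the number of points of $A$ smaller than $u$. Bit strings are added coordinatewise modulo 2, and integer coefficients are read modulo 2. A *Poisson set of mean $\mu$* consists of a Poisson($\mu$) number of independent uniform points.

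Let $\mathcal G$ be a hereditary family and $V$ a finite vector space over $\mathbb F_2$. A *signed coloring* of $\mathcal G$ is a pair of maps $\Phi:\mathcal G\to V$ and $\epsilon:\mathcal G\to\mathbb F_2$ with the following property. Whenever $u,v$ are distinct points of a set $F$, both $F-u$ and $F-v$ lie in $\mathcal G$, and $\Phi(F-u)=\Phi(F-v)$, we have

$$\epsilon(F-u)+\epsilon(F-v)+r(u,F)+r(v,F)=1. \tag{4}$$

We will apply $\Phi$ to the set of spare hats. Condition (4) ensures that any error missed by $\Phi$ is detected by the sign of a permutation.

**Proposition 3** *Suppose that $\mathcal G$ has a signed coloring with values in $V$, and contains a Poisson set of mean $\mu\ge8k$ with probability at least $3/4$. Then $P(n,k)\ge1/(4|V|)$ for every $n$.*

**Proof.** By Chebyshev's inequality, the Poisson set has fewer than $k$ points with probability less than $1/4$. Since $\mathcal G$ is hereditary, $k$ independent uniform points form a member of $\mathcal G$ with probability at least $1/2$. By averaging, we can identify the hats with distinct points of $[0,1)$ so that the spare set $E(x)$ lies in $\mathcal G$ for at least half of the configurations $x$.

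Let $\operatorname{par}(x)$ be the parity of the permutation obtained by appending $E(x)$ to $x$ in increasing order. Divide the configurations with $E(x)\in\mathcal G$ into $2|V|$ classes, according to the value of

$$\bigl(\Phi(E(x)),\ \epsilon(E(x))+\operatorname{par}(x)\bigr).$$

Suppose that $x,x'$ differ in just one coordinate, where they hold $u$ and $v$, respectively. Their spare sets are $F-u$ and $F-v$ for some $F$. Exchanging $u$ and $v$, and then sorting the spare hats, shows that

$$\operatorname{par}(x)+\operatorname{par}(x')=r(u,F)+r(v,F).$$

By (4), $x$ and $x'$ cannot lie in the same class. Each class is therefore a detecting code, and we take the largest. □

It remains to color most Poisson sets of mean $\mu$ with $O(\mu)$ colors. We begin with two crude tools, based on the usual probabilistic constructions of universal sets [4] and perfect hash families [5]. A set is *$D$-separated* if any two of its points differ by at least $2^{-D}$. The points of such a set have distinct binary prefixes of length $D$, and we evaluate functions on $\{0,1\}^D$ at these prefixes.

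**Proposition 4** *Let $m\ge2$ and $D\ge1$ be integers.*

*(a) There is a list of $2^m m(D+1)$ functions $\{0,1\}^D\to\mathbb F_2$ such that every assignment of values to at most $m$ arguments is realized by a function in the list.*

*(b) The family of $D$-separated sets with at most $m$ points has a signed coloring whose colors have $O(\log(mD))$ bits.*

**Proof.** (a) There are at most $2^{m(D+1)}$ nonempty assignments. A random list misses a given one with probability at most $e^{-m(D+1)}$.

(b) Choose $a$ with $m^2\le2^a<2m^2$. A random map $\{0,1\}^D\to\mathbb F_2^a$ is injective on given $m$ or fewer arguments with probability at least $1/2$. Hence some list of $mD+1$ maps contains an injective map for every such choice of arguments.

Given $A$, let $h$ be the first map in the list that is injective on $A$. Let $\Phi(A)$ consist of the index of $h$ and of $\sum_{z\in A}h(z)$. Fix a linear order on $\mathbb F_2^a$, and let $\epsilon(A)$ be the parity of the number of inversions of $h$ on $A$.

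If $\Phi(F-u)=\Phi(F-v)$, the same map $h$ is used for both sets, and $h(u)=h(v)$. The two inversion counts then differ, modulo 2, by the number of points of $F$ strictly between $u$ and $v$. This is (4). □

### 3.2 Schemes

The construction will combine many copies of a signed coloring, while tolerating a few copies whose sets lie outside $\mathcal G$. The difficult error is one that repairs one copy and spoils another. To detect it, we need a short description of the ways of leaving $\mathcal G$.

Call $(A,u)$ a *critical pair* for $\mathcal G$ if $A\notin\mathcal G$ and $A-u\in\mathcal G$. We say that $\mathcal G$ has *boundary cost at most $b$* if the following holds for every integer $D\ge1$. To each $D$-separated set $A$ one can assign a bit string $\lambda(A)$ and, for each value $\ell$ of $\lambda$, a bit string $\gamma_\ell(A)$, so that:

- the two kinds of string have fixed lengths, whose sum is at most $b+\log D$;
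- for critical pairs $(A,u)$ with $A$ being $D$-separated, the bit $r(u,A)$ is determined by $\ell=\lambda(A)$ and $\gamma_\ell(A-u)$.

For a positive integer $t$, put $T(t)=2^{\lceil(\log t)^2\rceil}$. A *scheme of order $t$* consists of a hereditary family $\mathcal G$, a signed coloring $(\Phi,\epsilon)$ of $\mathcal G$ with values in a space $V$, and a number $\mu>0$, such that:

- **(S1)** $\mu\le T(t)$, and every member of $\mathcal G$ is $T(t)$-separated and has at most $T(t)$ points;
- **(S2)** a Poisson set of mean $\mu$ lies outside $\mathcal G$ with probability at most $2^{-t}$;
- **(S3)** $\mathcal G$ has boundary cost at most $t/20$.

The next proposition increases $\mu$ while leaving $|V|/\mu$ almost unchanged.

**Proposition 5** *Let $t$ be sufficiently large, and put*

$$w=\lfloor t/12\rfloor,\quad s=\lceil\sqrt t\,\rceil,\quad S=2^s,\quad M=2^{5w}(1-2^{-w})^2.$$

*If there is a scheme of order $t$ with parameters $V$ and $\mu$, then there is a scheme of order $t'=80S$ with $|V'|=2^{5w}|V|$ and $\mu'=M\mu$.*

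The proof occupies Sections 3.3 and 3.4. Throughout, we write $T=T(t)$ and $D'=2t'$. We use the facts that $M\le2^{t/2}$, $T^2=o(S)$ and $\log D'=O(s)$.

### 3.3 The enlarged family

Divide $[0,1)$ into $M$ equal intervals, called *blocks*. For a set $A$ and a block $p$, let $A_p$ be the part of $A$ in $p$, rescaled to a subset of $[0,1)$. We use the same name for a point and its rescaled image. The block is *good* for $A$ if $A_p\in\mathcal G$, and *bad* otherwise. Let $\mathcal G'$ consist of the sets $A$ such that:

1. $A$ is $D'$-separated;
2. each block contains at most $S$ points of $A$;
3. at most $S$ blocks are bad for $A$.

This family is hereditary. Each of $\mu'$, $D'$ and $MS$ is at most $2^t\le T(t')$, so (S1) holds.

A Poisson set of mean $\mu'$ induces independent Poisson sets of mean $\mu$ in the blocks. The probabilities that it violates conditions 1, 2 and 3 are therefore at most

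$$\mu'^2\,2^{-D'}\le2^{2t-2t'},\qquad M(eT/S)^S\le M2^{-sS/2},\qquad (M2^{-t})^S\le2^{-tS/2},$$

respectively. For large $t$, their sum is at most $2^{-80S}=2^{-t'}$. This proves (S2).

To prove (S3), fix $D$. Let $A\notin\mathcal G'$ be $D$-separated, and call $u\in A$ *critical* if $A-u\in\mathcal G'$. We need only define $\lambda(A)$ when there is a critical point. For a point $u$, let $p(u)$ be its block, and let $\bar u$ be its binary prefix of length $T$ after rescaling. For $B\in\mathcal G$, let $[B]$ encode the set of length-$T$ prefixes of its points. By (S1), these prefixes are distinct, and $T(T+1)$ bits suffice.

*Case I: $A$ violates condition 1 or 2.* Let $K$ be a pair of points that are too close, or a set of $S+1$ points in one block. Every critical point lies in $K$.

*Case II: $A$ satisfies conditions 1 and 2.* Then exactly $S+1$ blocks are bad. Each critical point $u$ lies in a bad block $p$, and $A_p-u\in\mathcal G$. Let $K$ be the set of critical points that share their prefix with another point of the same block. If two points of a block share a prefix, every critical point of that block is one of these two. Hence $|K|\le2S+2$.

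In both cases, use Proposition 4(a), with $m=2S+2$, to choose a function $g$ with $g(u)=r(u,A)$ for all $u\in K$. Next, name the blocks by strings of $t$ bits, and take the list of Proposition 4(a) with $m=S+1$. In Case II, choose $h$ from this list so that, for each bad block $p$, the value $h(p)$ is the parity of the number of points of $A$ to the left of $p$. In Case I, choose $h$ from the list arbitrarily.

For any $D$-separated set $B$, define

$$\Gamma_{g,h}(B)=\Bigl(\sum_{z\in B}g(z),\ \ \sum_{z\in B}h(p(z)),\ \ \sum_{z\in B}\bar z,\ \ \sum_{p:\,B_p\in\mathcal G}[B_p]\Bigr).$$

Let $\lambda(A)$ record the case, the indices of $g$ and $h$, and $\Gamma_{g,h}(A)$. Let $\gamma_\ell=\Gamma_{g,h}$, where $g,h$ are the functions named in $\ell$. The total length is at most

$$3S+O(s)+O(T^2)+\log D\le 4S+\log D=t'/20+\log D.$$

Now let $u$ be critical, with $p=p(u)$. From $\ell=\lambda(A)$ and $\gamma_\ell(A-u)$ we obtain $\Gamma_{g,h}(A)+\Gamma_{g,h}(A-u)$. In Case I, its first component is $g(u)=r(u,A)$. In Case II, it equals

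$$\bigl(g(u),\ h(p),\ \bar u,\ [A_p-u]\bigr).$$

If $\bar u$ occurs among the prefixes of $A_p-u$, then $u\in K$ and $r(u,A)=g(u)$. Otherwise, $r(u,A)$ is $h(p)$ plus the number of those prefixes that are smaller than $\bar u$. This proves (S3).

### 3.4 Coloring the enlarged family

Take vector spaces $X_1\subset X_2\subset X_3$ over $\mathbb F_2$, of dimensions $w$, $2w$ and $3w$. Notice that $M=|X_2\setminus X_1|\cdot|X_3\setminus X_2|$. Group consecutive blocks into *cells* of equal size, named by the vectors $c\in X_2\setminus X_1$. Within each cell, give the blocks $p$ distinct addresses $y_p\in X_3\setminus X_2$. Sums of addresses will locate errors, as do the syndromes in [1] and the checksums of Graham and Sloane [6].

Let $A\in\mathcal G'$. A cell is *clean* if it has no bad block, and *dirty* otherwise. A bad block is *lone* if it is the only bad block in its cell. Let $n_c$ be the number of points of $A$ in cell $c$. Let $L_p(A)$ be the number of points of $A$ that lie in the cell of $p$, to the left of $p$.

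Let $(\Psi,\delta)$ be the signed coloring of Proposition 4(b), with $m=S$ and $D=D'$. In this section, $\lambda$ and $\gamma$ are the maps provided by (S3) for the *old* family $\mathcal G$, with $D=D'$. All of these are defined on every $A_p$. Form a record with five fields:

- **(R1)** the number of dirty cells, and the number of bad blocks;
- **(R2)** $\sum_{c\text{ dirty}}n_c\operatorname{ind}(c)$, where $\operatorname{ind}(c)\in\mathbb F_2^s$ numbers the dirty cells from left to right, starting at zero;
- **(R3)** $\sum_{p\text{ bad}}\Psi(A_p)$;
- **(R4)** the sum of $\epsilon(A_p)$ over the good blocks of dirty cells, plus the sum of $\delta(A_p)$ over the bad blocks;
- **(R5)** $\sum_{p\text{ lone}}\bigl(\lambda(A_p),\ \sum_q\gamma_{\lambda(A_p)}(A_q)\bigr)$, where $q$ runs over the other blocks in the cell of $p$.

The record has at most $t/20+O(s)\le w$ bits, so we regard it as a vector $\omega(A)\in X_1$. Put $V'=X_2\times X_3\times V$, and define $\Phi'=(\xi,\eta,\phi)$ and $\epsilon'$ by

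$$\begin{aligned}
\xi(A)&=\omega(A)+\sum_{c\text{ clean}}n_c\,c,\\
\eta(A)&=\sum_p|A_p|\,y_p+\sum_{p\text{ lone}}y_p+\sum_{c\text{ dirty}}c,\\
\phi(A)&=\sum_{p\text{ good}}\Phi(A_p),\\
\epsilon'(A)&=\sum_{p\text{ in a clean cell}}\epsilon(A_p)+\sum_{p\text{ lone}}L_p(A).
\end{aligned}$$

Then $|V'|=2^{5w}|V|$, and it remains to verify (4). Suppose that $A=F-v$ and $A'=F-u$ lie in $\mathcal G'$, and that $\Phi'(A)=\Phi'(A')$. These two sets arise from $A^0=F\setminus\{u,v\}\in\mathcal G'$ by inserting $u$ and $v$, respectively.

**The points $u$ and $v$ lie in the same cell.** An insertion into block $p$ of cell $c$ is of one of three kinds. We write $\Delta$ for the change it causes.

- *The cell stays clean.* Then $\Delta\omega=0$, so $\Delta\xi=c\notin X_1$. Also $\Delta\eta=y_p\notin X_2$.
- *The cell was already dirty.* Then $\Delta\xi=\Delta\omega\in X_1$.
- *The cell becomes dirty.* Then $p$ becomes lone, so $\Delta\eta=y_p+y_p+c=c\in X_2$. Also $\Delta\xi\in\{\Delta\omega,\ c+\Delta\omega\}$.

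Our two insertions cause the same changes in $\xi$ and $\eta$. If one is of the first kind, so is the other, and $\Delta\xi$ identifies the cell. If both are of the third kind, $\Delta\eta$ identifies the cell.

In the remaining case, one insertion is of the second kind, and the other is of the second or third. Since $\Delta\xi\in X_1$ and no cell name lies in $X_1$, we have $\Delta\xi=\Delta\omega$ for both. Thus $\omega(A)=\omega(A')$. By (R1), both insertions are of the second kind, and then (R2) shows that their cells coincide.

Call the common cell $c$. The sums over clean cells in $\xi(A)$ and $\xi(A')$ differ by $0$ or $c$. As $c\notin X_1$, we conclude that

$$\omega(A)=\omega(A'). \tag{5}$$

The two sets agree outside $c$. Hence, by (R1), the cell $c$ has equally many bad blocks for $A$ and for $A'$.

**Suppose that $u$ and $v$ lie in the same block $p$.** Then $p$ is good for both sets or bad for both. The lone blocks and all the counts $L_q$ agree, and

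$$r(u,F)+r(v,F)=r(u,F_p)+r(v,F_p).$$

If $c$ is clean, equality of $\phi$ gives $\Phi(A_p)=\Phi(A'_p)$. Moreover, $\epsilon'(A)+\epsilon'(A')=\epsilon(A_p)+\epsilon(A'_p)$. So (4) follows from the same property of $(\Phi,\epsilon)$.

If $c$ is dirty, then $\epsilon'(A)=\epsilon'(A')$. When $p$ is good, $\phi$ and (R4) show that $A_p$ and $A'_p$ have the same values of $\Phi$ and $\epsilon$. When $p$ is bad, (R3) and (R4) show that they have the same values of $\Psi$ and $\delta$. In either case $r(u,F_p)+r(v,F_p)=1$, which gives (4).

**Suppose that $u$ and $v$ lie in different blocks $p$ and $p'$.** The first sums in $\eta(A)$ and $\eta(A')$ differ by $y_p+y_{p'}\ne0$, while the third sums agree. So the sums over lone blocks differ. It follows that $c$ has exactly one bad block for each of $A$ and $A'$, and that these two blocks are distinct.

Only $p$ and $p'$ change their contents, and $\mathcal G$ is hereditary. The lone block of $c$ must therefore be $p$ for $A$, and $p'$ for $A'$. In particular, $(F_p,u)$ and $(F_{p'},v)$ are critical pairs for $\mathcal G$. Cancelling the unchanged terms of (R5) in (5), we obtain

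$$\lambda(F_p)=\lambda(F_{p'})=\ell,\qquad \gamma_\ell(F_{p'}-v)=\gamma_\ell(F_p-u)$$

for some $\ell$. By the definition of boundary cost, $r(u,F_p)=r(v,F_{p'})$. Therefore

$$r(u,F)+r(v,F)=L_p(F)+L_{p'}(F).$$

By symmetry, assume that $p$ is to the left of $p'$. Then

$$\epsilon'(A)+\epsilon'(A')=L_p(F-v)+L_{p'}(F-u)=L_p(F)+L_{p'}(F)+1.$$

Adding the last two equations gives (4). This completes the proof of Proposition 5. □

### 3.5 The winning probability

**Proposition 6** *There is an absolute constant $c>0$ such that, for all $n,k\ge1$,*

$$\frac ck\le P(n,k)\le\frac1{k+1}.$$

**Proof.** Fix a sufficiently large integer $t_0$. Let $\mathcal G_0$ consist of the sets with at most one point, and put $V_0=\{0\}$, $\epsilon_0=0$ and $\mu_0=2^{-t_0}$. Conditions (4), (S1) and (S2) are immediate. For (S3), a critical pair $(A,u)$ has $|A|=2$. Choose $g$ by Proposition 4(a) so that $g=r(\cdot,A)$ on $A$. Let $\lambda(A)$ record the index of $g$ and $\sum_{z\in A}g(z)$, and let $\gamma_\ell(B)=\sum_{z\in B}g(z)$. This takes $\log D+O(1)$ bits. We thus have a scheme of order $t_0$.

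Iterating Proposition 5 gives schemes of orders $t_0<t_1<\cdots$, with $\mu_j\to\infty$ and $\mu_{j+1}\le2^{t_j/2}\mu_j$. The integers $w_j=\lfloor t_j/12\rfloor$ are large and strictly increasing, so

$$\frac{|V_j|}{\mu_j}\le2^{t_0}\prod_{i\ge0}(1-2^{-w_i})^{-2}\le2^{t_0+1}. \tag{6}$$

Given $k$, choose $j$ with $\mu_j\le8k<\mu_{j+1}$. Let $2^b$ be the least power of two with $2^b\mu_j\ge8k$. Then $2^b\mu_j<16k$ and $2^b\le2^{1+t_j/2}$. Divide $[0,1)$ into $2^b$ equal blocks, named by the vectors $p\in\mathbb F_2^b$. Let $\mathcal G$ consist of the sets $A$ with $A_p\in\mathcal G_j$ for every $p$, and put

$$\Phi(A)=\Bigl(\sum_p|A_p|\,p,\ \ \sum_p\Phi_j(A_p)\Bigr),\qquad \epsilon(A)=\sum_p\epsilon_j(A_p).$$

If $\Phi(F-u)=\Phi(F-v)$, the first component forces $u$ and $v$ into the same block, and (4) follows from the coloring of that block. So this is a signed coloring. By (6), it has at most $2^{t_0+5}k$ colors.

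A Poisson set of mean $2^b\mu_j\ge8k$ lies outside $\mathcal G$ with probability at most $2^{b-t_j}\le1/4$. Proposition 3 now gives the lower bound, with $c=2^{-t_0-7}$. The upper bound is (1). □

## 4 Variations

**Arbitrary hat distributions.** Suppose that the configuration is drawn from an unknown distribution. The players can agree on a secret, uniformly random renaming of the hats. This makes the configuration uniform, so the guarantee $c/k$ still holds.

**Uniform sets of permutations.** A nonempty set $U\subseteq S_N$ is *$t$-wise uniform* if a random member maps every $t$-tuple of distinct points to a uniformly distributed such tuple. Let $t\le N-2$, and put $k=N-t-1$ and $\rho=|U|/N!$. The function $\mathbf 1_U-\rho$ is then annihilated by all the operators $P_J$ in the proof of Proposition 2. That proof shows that if $N>(N-t-1)^3$, then $|U|$ is $N!/2$ or $N!$.

**The limiting constant.** Fixing the hat of one player in a detecting code shows that $P(n,k)$ is nonincreasing in $n$. By Propositions 2 and 6, its limit $P_k$ satisfies $c/k\le P_k<1/(k+1)$ for every $k\ge2$. We do not know whether $kP_k$ converges, or whether it stays bounded away from 1.
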